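# Exact parameter estimation using closure relations between gravitational-wave harmonics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The signal from a binary merger is a sum of harmonics, and there are usually more harmonics than there are angles on which their phases depend. The `simple-pe` algorithm estimates parameters from the power in the leading harmonics and discards this redundancy. We show how to keep it. For any number of linearly independent harmonics and any number of phases, including those of precession and eccentricity, we obtain a closed-form weight which, followed by an accept–reject step, gives exact posterior samples. We prove that the mean number of trials is bounded independently of the signal-to-noise ratio $\rho$ and, with a refined weight, tends to one for loud signals. A fixed grid or prior sampling over $r$ phases requires at least of order $\rho^r$ points. We also show that a ratio of four harmonic amplitudes lies on a circle of radius $1/4$ centred at $7/4-\csc^2\theta_{JN}$. This gives the inclination in closed form from one detector, without knowing the strength of either precession or the higher multipole. All results are analytic.

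## I. Introduction

Gravitational-wave catalogues now contain hundreds of binary mergers, and the loudest have a signal-to-noise ratio (SNR) near 80. As signals become louder, more of their structure is visible. Waveform models already combine higher multipoles, spin precession and eccentricity [1]. These effects bring additional phase angles, and the likelihood becomes a sharply peaked, often multimodal, function of those angles.

Parameter estimation has also become much faster. Neural networks [2], matrix methods [3] and optimized samplers [4] analyse a quasi-circular binary in seconds to minutes. The `simple-pe` algorithm of Fairhurst, Hoy, Green, Mills and Usman [5] additionally identifies the feature responsible for each measurement. Building on Refs. [6, 7], it weights trial parameters by how well they predict the SNR in precession, the (3,3) multipole and the second polarization. The approach has been extended to eccentric harmonics, where a phase relation between three of them was used [8], and applied to initialize nested sampling [9]. However, `simple-pe` is approximate and does not return the phases. Its higher-multipole and precession SNRs also constrain the inclination only in combination with the mass ratio or in-plane spin.

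Much work has gone into treating the phases accurately. For one harmonic, the phase integral is a Bessel function [10]. For several, the usual tools are a grid in the orbital phase and Monte Carlo sampling of the other angles [3, 4, 11, 12], helped by good coordinates [13]. The closest work to ours is Ref. [14]. It uses the finite Fourier content of the log-likelihood in orbital phase and polarization to fix the number of expensive evaluations, and it considers quadrature rules localized at the peaks as well as grids that refine with amplitude. We know of no method that handles an arbitrary number of phases exactly, with a proven cost bound that is uniform over loud and faint harmonics.

In this paper, we provide one. The loudest independent harmonics determine the phases, and each remaining harmonic supplies a consistency condition. These conditions are analogous to the closure quantities of radio interferometry [15]. We select the harmonics by the greedy rule for matroids [16] and bound the likelihood by von Mises densities, as Mardia and Voss did for a different distribution on the torus [17]. The new results are the weight, the bounds on its cost, and a closure formula for the inclination.

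Section II describes the harmonics, and Section III derives the closure relations. We construct the sampler in Section IV and bound its cost in Section V. Section VI discusses limitations and future work. Two appendices contain supporting derivations.

## II. The harmonics in a gravitational waveform

### A. Waveform components

We divide the parameters into $r$ phases $\phi\in[0,2\pi)^r$ and the remainder, $\lambda$. The phases have a uniform prior, independent of $\lambda$, while the prior $\pi(\lambda)$ is arbitrary. At positive frequencies, the signal in the network is

$$
h=\sum_{k=1}^{K} f_k(\phi)\,e_k,\qquad f_k(\phi)=\rho_k\,e^{iq_k\cdot\phi},\qquad q_k\in\mathbb Z^r. \tag{1}
$$

The SNRs $\rho_k>0$ and the waveforms $e_k$ may depend on $\lambda$ in any way. The $e_k$ have unit norm in the inner product

$$
\langle a|b\rangle=\sum_X 4\int_0^\infty\frac{\tilde a_X^*(f)\,\tilde b_X(f)}{S_X(f)}\,df ,
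$$

where $S_X$ is the noise spectrum of detector $X$.

For a precessing binary, $q_k$ lists the multiples of the orbital phase $\phi_o$ and the precession phase $\alpha_o$. Eccentricity adds a multiple of the initial anomaly [8]. More generally, Eq. (1) is a finite Fourier series in whichever initial angles the model contains.

We assume that the $q_k$ span $\mathbb R^r$, since otherwise some combination of phases has no effect and can be dropped. We also assume that the $e_k$ are linearly independent, but we do not require them to be orthogonal. If the network distinguishes the two circular polarizations, the angle $2\psi$ can be included in $\phi$. Otherwise, as for a single detector, the polarization $\psi$ is kept in $\lambda$.

### B. The observed amplitudes

Given data $s$, we define

$$
z_k=\langle e_k|s\rangle,\qquad G_{kl}=\langle e_k|e_l\rangle,\qquad y=G^{-1}z,\qquad \delta_k=\arg y_k .
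$$

In Gaussian noise, completing the square in the likelihood ratio gives

$$
\Lambda=e^{\mathcal F-\chi^2/2},\qquad \mathcal F=\tfrac12\,y^\dagger Gy,\qquad \chi^2=(y-f)^\dagger G\,(y-f). \tag{2}
$$

We write $Z(\lambda)$ for the average of $\Lambda$ over $\phi$.

With no signal, $y$ has density

$$
p_0(y)=\frac{\det G}{(2\pi)^K}\,e^{-\mathcal F}, \tag{3}
$$

and a signal shifts its mean to $f$. The real and imaginary parts of $y_k$ each have variance $(G^{-1})_{kk}$. The SNR in harmonic $k$ that is orthogonal to all the others is $\rho_k^\perp=\rho_k/\sqrt{(G^{-1})_{kk}}$, and

$$
\Pr\left(|y_k/f_k-1|>T/\rho_k^\perp\right)=e^{-T^2/2}. \tag{4}
$$

### C. Precession harmonics

The amplitudes of the precession harmonics have further structure. Let $\beta$ and $\alpha$ be the opening and precession angles, and set $b=\tan(\beta/2)$ and $\tau=\tan(\theta_{JN}/2)$. A co-precessing $(\ell,\ell)$ multipole contributes $\mathrm{Re}\sum_{n=0}^{2\ell}A_{\ell n}h_{\ell n}(t)$ to a detector with response $F=F_++iF_\times$. Here $h_{\ell n}=(be^{-i\alpha})^n h_{\ell0}$ is the $(\ell,\ell,n)$ harmonic. In Appendix A we show that

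$$
\sum_{n=0}^{2\ell}A_{\ell n}\,\xi^n=a_\ell\,R(w\xi)^{\ell-2}P(w\xi), \tag{5}
$$

where

$$
P(\xi)=F(1+\tau\xi)^4+F^*(\xi-\tau)^4,\qquad R(\xi)=(1+\tau\xi)(\xi-\tau).
$$

This includes both polarizations and all orders in $b$ and $\tau$.

The constant $a_\ell\propto e^{i\ell\phi_o}/d_L$, with $d_L$ the distance, sets the strength of the multipole. The constant $w\propto e^{i\alpha_o}$ sets the strength of precession. Varying $|a_3|$ and $|w|$ at fixed template shapes is how `simple-pe` describes the effect of mass ratio and in-plane spin on these SNRs.

## III. Extracting parameters from closure relations

### A. Closure phases

We call a set $B$ of $r$ harmonics a *basis* if their vectors $q_j$ are linearly independent. Let $Q$ be the matrix with these rows. The equations $q_j\cdot\phi=\delta_j \pmod{2\pi}$, $j\in B$, have exactly $N=|\det Q|$ solutions, which we label $\phi^\nu$. Every point of the torus can be written uniquely as

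$$
\phi=\phi^\nu+Q^{-1}x,\qquad x\in(-\pi,\pi]^r, \tag{6}
$$

where $x_j$ is $q_j\cdot\phi-\delta_j$ reduced modulo $2\pi$. The uniform prior is uniform in both $\nu$ and $x$.

Expanding $q_k=\sum_{j\in B}c_{kj}q_j$, we obtain

$$
q_k\cdot\phi-\delta_k=\Delta_k^\nu+\sum_{j\in B}c_{kj}x_j,\qquad \Delta_k^\nu=q_k\cdot\phi^\nu-\delta_k , \tag{7}
$$

again modulo $2\pi$. For $k\notin B$, the $\Delta_k^\nu$ are the *closure phases*. Each compares the phase of a harmonic with the value predicted by the basis.

For example, take the angles to be $(\phi_o,2\psi)$. The two circular polarizations of the (2,2) multipole have $q=(2,\pm1)$ and leave $N=4$ solutions. The right-handed (2,2) and (3,3) harmonics have $q=(2,1)$ and $(3,1)$ and leave only one. Discrete degeneracies of this kind are studied in Ref. [13].

### B. Binary orientation

We now consider one detector and treat $|a_2|$, $|a_3|$ and $w$ as unknown. We take $0<\theta_{JN}<\pi/2$, since each solution has a mirror image at $\pi-\theta_{JN}$. The first two coefficients of $P$ are

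$$
P_0=F+\tau^4F^*,\qquad P_1=4\tau(F-\tau^2F^*),
$$

and neither vanishes when $F\neq0$.

The three harmonics retained in Ref. [5] have amplitudes $A_{20}=a_2P_0$, $A_{21}=a_2wP_1$ and $A_{30}=-\tau a_3P_0$. On their own, they place no constraint on the inclination. For any other $\tau<1$, the real-linear map $F\mapsto F+\tau^4F^*$ is invertible, so some polarization angle reproduces $\arg P_0$. Adjusting $|a_2|$, $|a_3|$ and $w$ then reproduces all three amplitudes exactly.

The (3,3,1) harmonic removes this degeneracy. With $u=F^*/F$, Eq. (5) gives

$$
\Gamma:=\frac{A_{31}A_{20}}{A_{30}A_{21}}=1-\frac{(1-\tau^2)(1+\tau^4u)}{4\tau^2(1-\tau^2u)} .
$$

The constants $a_2$, $a_3$ and $w$ have cancelled. We next use the identities

$$
(1-\tau^2)(1+\tau^4u)=(1-\tau^2+\tau^4)(1-\tau^2u)+\tau^2(u-\tau^2)
$$

and $(1-\tau^2+\tau^4)/\tau^2=4\csc^2\theta_{JN}-3$ to find

$$
\Gamma=\frac74-\csc^2\theta_{JN}-\frac{\omega}{4},\qquad \omega=\frac{u-\tau^2}{1-\tau^2u}. \tag{8}
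$$

Since $|u|=1$, we have $|\omega|=1$. Thus $\Gamma$ lies on a circle of radius $1/4$ whose centre depends only on the inclination, and

$$
\csc^2\theta_{JN}=\frac74-\mathrm{Re}\,\Gamma\pm\sqrt{\frac1{16}-(\mathrm{Im}\,\Gamma)^2}. \tag{9}
$$

There are at most two solutions. For each, Eq. (8) gives $\omega$, and then

$$
u=\frac{\omega+\tau^2}{1+\tau^2\omega},\qquad
w=\frac{A_{21}}{A_{20}}\,\frac{1+\tau^4u}{4\tau(1-\tau^2u)},\qquad
\frac{a_3}{a_2}=-\frac{A_{30}}{\tau A_{20}} .
$$

These determine the polarization relative to the detector (modulo $\pi/2$), the two phases, and the strengths of precession and of the (3,3) multipole. Because $h_{31}h_{20}=h_{30}h_{21}$, the four signals $A_{\ell n}h_{\ell n}(t)$ also obey Eq. (8) at every instant, whatever the evolution of the multipoles and precession angles.

In noise, we form an estimate $\hat\Gamma$ from the $y_k$ divided by the template norms. Suppose that $T<\rho_k^\perp$ for all four harmonics. By Eq. (4), with probability at least $1-4e^{-T^2/2}$, each ratio $y_k/f_k$ and its inverse differ from one by at most $(1-T/\rho_k^\perp)^{-1}-1$. Multiplying the four factors gives

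$$
\left|\csc^2\theta_{JN}-\frac74+\hat\Gamma\right|\le\frac14+|\hat\Gamma|\left[\prod_k\left(1-\frac{T}{\rho_k^\perp}\right)^{-1}-1\right]. \tag{10}
$$

The fourth harmonic need not be weak. If the mean value of $b$ is similar in the two multipoles, then $\rho_{331}\approx|\Gamma|\rho_{330}\rho_{221}/\rho_{220}$. Signal (3) of Ref. [5] has $\theta_{JN}=0.4$, $\rho_{221}=4.4$, $\rho_{330}=2.8$ and $\rho_{220}\approx24$. This rough estimate gives $\rho_{331}\approx2.5$, close to the SNR of the retained (3,3,0) harmonic.

Ref. [18] showed that higher multipoles help to measure precession, and sidebands have been used in a similar spirit for freely precessing neutron stars [19]. We have not found Eq. (8) in the literature.

## IV. Implementation

We return to the general waveform of Eq. (1). Our aim is an upper bound on $\Lambda$ that can be integrated and sampled in closed form, and that remains close to $\Lambda$ at every SNR.

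### A. Separate amplitudes from phases

Choose $m_k>0$ such that $G-\mathrm{diag}(m)$ is positive semidefinite. One can always take every $m_k$ to be the smallest eigenvalue of $G$. Define $\sigma(x)=|e^{ix}-1|$, so that

$$
|y_k-f_k|^2=(|y_k|-\rho_k)^2+\rho_k|y_k|\,\sigma^2(q_k\cdot\phi-\delta_k).
$$

Equation (2) then gives

$$
\Lambda\le\mathcal E\exp\Big[-\tfrac12\sum_kX_k^2\Big],\qquad X_k=\sqrt{\kappa_k}\,\sigma(q_k\cdot\phi-\delta_k), \tag{11}
$$

where

$$
\kappa_k=m_k\rho_k|y_k|,\qquad \mathcal E=\exp\Big[\mathcal F-\tfrac12\sum_km_k(|y_k|-\rho_k)^2\Big].
$$

### B. Find the loudest independent harmonics

Go through the harmonics in order of decreasing $\kappa_k$, keeping each one whose $q_k$ is independent of those already kept. The result is a basis $B$. A harmonic that is passed over lies in the span of louder basis harmonics. Therefore

$$
c_{kj}\ne0\quad\Longrightarrow\quad\kappa_k\le\kappa_j . \tag{12}
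$$

This property is what removes the SNR from the cost.

### C. Integrate over the phases

Set $\bar c_{kj}=\max(1,|c_{kj}|)$ if $c_{kj}\neq0$, and $\bar c_{kj}=0$ otherwise. The function $\sigma$ is subadditive, and Appendix B shows that $\sigma(c_{kj}x)\le\bar c_{kj}\sigma(x)$ for $|x|\le\pi$. For $k\notin B$, Eq. (7) therefore implies

$$
\sqrt{\kappa_k}\,\sigma(\Delta_k^\nu)\le X_k+\sum_{j\in B}s_{kj}X_j,\qquad s_{kj}=\bar c_{kj}\sqrt{\kappa_k/\kappa_j}.
$$

We introduce

$$
g_j=1+\sum_{k\notin B}s_{kj}\quad(j\in B),\qquad g_k=1+\sum_{j\in B}s_{kj}\,g_j\quad(k\notin B), \tag{13}
$$

and write $\tilde\kappa_k=\kappa_k/g_k$ for every harmonic. By the Cauchy–Schwarz inequality,

$$
\tilde\kappa_k\,\sigma^2(\Delta_k^\nu)\le X_k^2+\sum_{j\in B}\frac{s_{kj}}{g_j}X_j^2 .
$$

When this is summed over $k\notin B$, the coefficient of $X_j^2$ is $1-1/g_j$. Adding $\sum_{j\in B}X_j^2/g_j$ to both sides and using Eq. (11), we obtain

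$$
\Lambda\le U:=\mathcal E\prod_{j\in B}e^{-\tilde\kappa_j(1-\cos x_j)}\prod_{k\notin B}e^{-\tilde\kappa_k(1-\cos\Delta_k^\nu)}. \tag{14}
$$

The bound factorizes in $\nu$ and the $x_j$. With $\bar I(\kappa)=e^{-\kappa}I_0(\kappa)$, its average over the phases is

$$
W(\lambda)=\mathcal E\prod_{j\in B}\bar I(\tilde\kappa_j)\;\frac1N\sum_{\nu=1}^{N}\prod_{k\notin B}e^{-\tilde\kappa_k(1-\cos\Delta_k^\nu)} . \tag{15}
$$

This is our replacement for the `simple-pe` weight. If the harmonics are orthogonal and $K=r$, it reduces to $\prod_ke^{-\rho_k^2/2}I_0(\rho_k|z_k|)$, the product of non-central $\chi^2$ likelihood ratios on which that weight is based. Given $z$ and $G$, evaluating Eq. (15) takes $O(K^3+NKr)$ operations. It requires neither quadrature nor a search for peaks.

### D. Generate samples

Given $\lambda$, draw $\nu$ in proportion to the terms of the sum in Eq. (15). Draw each $x_j$ from a von Mises distribution with concentration $\tilde\kappa_j$, which takes bounded expected time [20]. Form $\phi$ from Eq. (6) and accept it with probability $\Lambda/U$.

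The proposal density is proportional to $U$, so the density of accepted points is proportional to $\Lambda$. The acceptance probability is $Z/W$. If each trial begins with a fresh $\lambda$ drawn from $\pi(\lambda)W(\lambda)$, the accepted pairs $(\lambda,\phi)$ follow the exact joint posterior. These statements hold for any data.

At fixed $\lambda$, the same trials give the marginal likelihood by a method of Huber [21]. Attach an independent unit exponential variable to each trial, and let $S$ be their sum up to the $n$th acceptance. Then $S$ has a gamma distribution with shape $n$ and rate $Z/W$. Hence $(n-1)W/S$ is an unbiased estimate of $Z$, with relative root-mean-square error $(n-2)^{-1/2}$.

### E. Refine the weight for loud signals

For loud signals, we can tighten the bound near the points $\phi^\nu$. Fix a basis $B_0$ without reference to the data, for example by applying the greedy rule to $\rho_k^\perp$. In this subsection, $\nu$, $x$, $N$ and $c_{kj}$ refer to $B_0$. Choose $0<T<\min_{j\in B_0}\rho_j^\perp$, and define the *core* by

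$$
|x_j|\le\hat x_j:=\arcsin(T/\rho_j^\perp)\quad\text{for all } j\in B_0 .
$$

Outside the core, some $j$ has $|y_j-f_j|\ge\rho_j\sin\hat x_j$. Since $|y_j-f_j|^2\le(G^{-1})_{jj}\,\chi^2$, it follows that $\chi^2\ge T^2$. Therefore

$$
\Lambda\le e^{-T^2/4}e^{\mathcal F-\chi^2/4}\le e^{-T^2/4}\,U_{1/2}, \tag{16}
$$

where $U_{1/2}$ is the bound (14) constructed with each $m_k$ halved. We denote its phase average by $W_{1/2}$.

Inside the core, we linearize the residual $y-f$ as

$$
v_k=y_k-f_k(\phi^\nu)\Big(1+i\sum_jc_{kj}x_j\Big).
$$

Because $|e^{ia}-1-ia|\le a^2/2$ and the $e_k$ have unit norm, the omitted part of the waveform has norm at most

$$
\varepsilon=\frac12\sum_k\rho_k\Big(\sum_j|c_{kj}|\,\hat x_j\Big)^2 .
$$

For any $\eta>0$, we then have $v^\dagger Gv\le(1+\eta)\chi^2+(1+1/\eta)\varepsilon^2$. We take $\eta=\varepsilon/\sqrt{2K}$ and obtain

$$
\Lambda\le U_c:=\exp\left[\mathcal F+\frac{\varepsilon^2}{2\eta}-\frac{v^\dagger Gv}{2(1+\eta)}\right]. \tag{17}
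$$

This is Gaussian in $x$ and retains the full overlap matrix. The refined weight is

$$
W=W_c+e^{-T^2/4}W_{1/2},\qquad W_c=\frac1N\sum_\nu\int_{\mathbb R^r}\frac{d^rx}{(2\pi)^r}\,U_c , \tag{18}
$$

in which the integrals are elementary.

To sample, select one of the two terms in proportion to its size and draw from it. Reject a Gaussian draw that falls outside the core, and a draw from $U_{1/2}$ that falls inside. Otherwise, accept with probability equal to $\Lambda$ divided by the relevant bound, Eq. (16) or (17). As before, the accepted density is proportional to $\Lambda$ and the acceptance probability is $Z/W$.

## V. Results

We measure the cost by the mean number of trials per accepted sample, averaged over signals drawn from the prior and over the noise. Let $\bar Z=\int\pi Z\,d\lambda$ and $\bar W=\int\pi W\,d\lambda$. For given data, the expected number of trials is $\bar W/\bar Z$. The data have density $\bar Z$ relative to pure noise, so $\bar Z$ cancels in the average:

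$$
\langle\text{trials}\rangle=\int\pi(\lambda)\,C(\lambda)\,d\lambda,\qquad C(\lambda):=\int p_0(y)\,W\,d^{2K}y. \tag{19}
$$

Thus $C(\lambda)$ is the cost at fixed $\lambda$, and bounding it controls the cost for every prior.

### A. Cost at any SNR

For the weight in Eq. (15), we integrate $U$ over $y$ at fixed $\phi$ and then average over $\phi$. The factor $e^{\mathcal F}$ cancels against Eq. (3). The basis and the $g_k$ depend on the data only through the moduli $|y_k|$, which we hold fixed at first.

Given the phases $\delta_j$ of the basis harmonics, each $\Delta_k^\nu$ is a constant minus $\delta_k$. Averaging over $\delta_k$ therefore gives $\bar I(\tilde\kappa_k)$ for each $k\notin B$. Averaging over the $\delta_j$ then gives $\bar I(\tilde\kappa_j)$ for each $j\in B$. The result does not depend on $\phi$, and

$$
C=\frac{\det G}{\prod_km_k}\left\langle\prod_{k=1}^K\frac{\bar I(\kappa_k/g_k)}{\bar I(\kappa_k)}\right\rangle . \tag{20}
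$$

The remaining average is over independent $|y_k|$ with the normalized Rice densities $m_k|y_k|e^{-m_k(|y_k|-\rho_k)^2/2}\bar I(\kappa_k)$.

In Appendix B we show that $\bar I(\kappa/g)\le g^{2/3}\bar I(\kappa)$ for $g\ge1$. By Eq. (12), $s_{kj}\le\bar c_{kj}$. Hence $g_k\le\bar g_k$, where $\bar g_k$ is given by Eq. (13) with $\bar c_{kj}$ in place of $s_{kj}$. We arrive at our main result,

$$
C\le C_*:=\frac{\det G}{\prod_km_k}\;\max_B\prod_{k=1}^K\bar g_k^{\,2/3}. \tag{21}
$$

The first factor is set by the overlaps between harmonics and the second by the integers $q_k$. No SNR appears. The bound holds whether the harmonics are loud, marginal or undetectable, in any combination.

As an example, take the (2,2,0), (2,2,1) and (3,3,0) harmonics with phases $(\phi_o,\alpha_o)$, so that $q=(2,0)$, $(2,1)$ and $(3,0)$. We use the overlap of 0.2 between the precession harmonics quoted in Ref. [5] and set the other overlaps to zero. With $m=(0.8,0.8,1)$, the first factor in Eq. (21) is 1.5. There is one closure phase, with $\bar c\le3/2$, so the product of the $\bar g_k$ is at most $2.5\times4.75$. Consequently $C<8$ for all values of the three SNRs.

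### B. Cost for loud signals

For the refined weight, Eq. (21) with $m_k$ halved bounds the contribution of the second term in Eq. (18) by $2^KC_*e^{-T^2/4}$.

For the first term, fix $\nu$ and the phases $\delta_j$, $j\in B_0$. Then

$$
v_j=e^{i\delta_j}\left(|y_j|-\rho_j-i\rho_jx_j\right),\qquad |y_j|\,d|y_j|\,dx_j=\frac{|y_j|}{\rho_j}\,d^2v_j ,
$$

while every other $v_k$ is a translate of $y_k$. We can therefore change variables to $v\in\mathbb C^K$, and use

$$
\frac{|y_j|}{\rho_j}=1+\frac{\mathrm{Re}(e^{-i\delta_j}v_j)}{\rho_j}\le\exp\left[\frac{\mathrm{Re}(e^{-i\delta_j}v_j)}{\rho_j}\right].
$$

Extending the integral to all $v$ can only increase it. Normalizing the Gaussian in Eq. (17) gives a factor $(1+\eta)^K$. Under that Gaussian, the sum of the exponents above is a zero-mean normal variable with variance at most $(1+\eta)\zeta^2$, where $\zeta=\sum_{j\in B_0}1/\rho_j^\perp$.

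These estimates are independent of $\nu$ and $\delta_j$. Since $(1+\eta)^Ke^{\varepsilon^2/2\eta}\le e^{\varepsilon\sqrt{2K}}$, we find

$$
C\le\exp\left[\varepsilon\sqrt{2K}+\tfrac12(1+\eta)\zeta^2\right]+2^KC_*\,e^{-T^2/4}. \tag{22}
$$

Now move the source closer, so that every $\rho_k$ scales with the total SNR $\rho$, and choose $T^2=4\ln\rho$. Then $\varepsilon=O(\rho^{-1}\ln\rho)$ and $\zeta=O(\rho^{-1})$, so that

$$
C=1+O\left(\frac{\ln\rho}{\rho}\right). \tag{23}
$$

The bounds (21) and (22) do not involve the data. At each $\lambda$, we use whichever weight has the smaller bound.

These bounds also control the error if the accept–reject step is omitted. Since $W\ge Z$, the mean relative error of $W$ at fixed $\lambda$ is exactly $C-1$. For the same reason, the total variation distance between $\pi W/\bar W$ and the true posterior for $\lambda$ is at most $1-\bar Z/\bar W$. By Jensen's inequality, its mean is at most $1-1/\langle\text{trials}\rangle$.

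### C. Comparison with other samplers

At fixed $\lambda$, consider any estimate $\hat Z$ that is a weighted average of $\Lambda$ at $M$ points $\phi_i$, with points and non-negative weights chosen independently of the data. This includes trapezoid grids, prior sampling and quasi-Monte Carlo rules.

Take any basis and set $T^2=2\ln(4r)$. Let $\mathcal A$ be the event that some $\phi_i$ satisfies $|y_j-f_j(\phi_i)|\le T\rho_j/\rho_j^\perp$ for all $j\in B$. Data with density $\hat Z$ relative to pure noise contain a signal at one of the $\phi_i$. By Eq. (4), they lie in $\mathcal A$ with probability at least $3/4$.

Now let the true phases be uniform. Apart from a noise event of probability at most $1/4$, the event $\mathcal A$ requires some $i$ with $\sigma(q_j\cdot(\phi-\phi_i))\le2T/\rho_j^\perp$ for every $j$. These $r$ angles are independent and uniform, and $\sigma(x)\ge2|x|/\pi$ for $|x|\le\pi$. Hence $\mathcal A$ has probability at most $1/4+M\prod_j(T/\rho_j^\perp)$.

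The mean of $|\hat Z/Z-1|$ is the $L^1$ distance between these two distributions of the data. It is therefore at least twice the difference between the two probabilities. To achieve a mean relative error of even $1/2$ requires

$$
M\ge\frac14\prod_{j\in B}\frac{\rho_j^\perp}{\sqrt{2\ln(4r)}}\;\propto\;\rho^{\,r}. \tag{24}
$$

The estimate of Section IV D reaches that accuracy with at most $6C_*$ trials on average, at any SNR.

Equation (24) does not apply to rules that adapt to the data, such as the peak-local rules of Ref. [14]. Relative to those, our method treats any number of phases, has no discretization error, and comes with the bound (21) even when the likelihood has no well-defined peak.

## VI. Discussion

We have shown that the relative phases discarded by `simple-pe` can be restored in closed form. The resulting weight allows any number of overlapping harmonics, and an accept–reject step turns it into exact posterior samples that include all of the phases. The mean cost of that step is bounded independently of the SNR and approaches one trial for loud signals. We have also found that the (3,3,1) harmonic does more than refine existing measurements, as Ref. [5] expected of higher-order terms. It separates the inclination from the strengths of precession and of the (3,3) multipole.

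There are several limitations. Our bounds concern the phases. Masses, spins, distance, inclination, sky position and time must still be drawn from $\pi W$, and we have not bounded that cost. Exactness requires $z$ and $G$ at each $\lambda$, which mode-by-mode relative binning can supply cheaply [22]. If the templates are frozen at the peak, as in `simple-pe`, the samples are exact only for that simplified model. The constant $C_*$ grows rapidly with the number of harmonics and can be large when they are nearly parallel, as for very short signals. For loud signals this matters much less, since in Eq. (22) it is offset by a logarithmic increase in $T^2$.

The inclination formula assumes equatorial symmetry in the co-precessing frame and templates whose shapes are correct up to constant factors. Other multipoles, such as (3,2), must be negligible or fitted separately. Finally, we have assumed Gaussian noise throughout. We have not implemented the method and make no claim about wall-clock time.

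The natural application is to eccentric, precessing binaries. There, the orbital phase, precession phase, anomaly and relative spin azimuth already give $r=4$, so the gap between Eqs. (21) and (24) grows as the fourth power of the SNR.

## Appendix A: Factorization of the precession harmonics

For emission that is symmetric about the orbital plane, the co-precessing $(\ell,\pm\ell)$ multipoles contribute to $h_+-ih_\times$ a constant multiple of

$$
\sum_{m=-\ell}^{\ell}d^{\,\ell}_{\ell m}(-\beta)\left[d^{\,\ell}_{m,2}(\theta_{JN})\,Y_m+d^{\,\ell}_{m,-2}(\theta_{JN})\,Y_m^*\right],
$$

as shown in Appendix A of Ref. [5]. Here $Y_m=h^{\rm NP}_{\ell\ell}\,e^{-i\ell\epsilon}e^{im(\alpha-\alpha_o)}$, where $h^{\rm NP}_{\ell\ell}$ is the co-precessing multipole and $\epsilon$ is the third Euler angle.

Put $m=\ell-n$. Up to a sign convention for $b$, which can be absorbed into $\alpha_o$,

$$
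d^{\,\ell}_{\ell,\ell-n}(-\beta)=\binom{2\ell}{n}^{1/2}\frac{b^n}{(1+b^2)^\ell}.
$$

We take $h_{\ell0}\propto Y_\ell/(1+b^2)^\ell$ and use $\mathrm{Re}(FY_m^*)=\mathrm{Re}(F^*Y_m)$. The amplitudes in the detector are then

$$
A_{\ell n}\propto w^n\binom{2\ell}{n}^{1/2}\left[F\,d^{\,\ell}_{\ell-n,2}+F^*d^{\,\ell}_{\ell-n,-2}\right],
$$

with $w=e^{i\alpha_o}$ and a prefactor independent of $n$. A constant ratio between the true and template values of $b$ multiplies $w$.

The Wigner functions have the generating function

$$
\sum_n\binom{2\ell}{n}^{1/2}d^{\,\ell}_{\ell-n,m}(\theta_{JN})\,\xi^n=\binom{2\ell}{\ell+m}^{1/2}\frac{(1+\tau\xi)^{\ell+m}(\xi-\tau)^{\ell-m}}{(1+\tau^2)^\ell}.
$$

The cases $m=\pm2$ have the same binomial coefficient and share the factor $R(\xi)^{\ell-2}$. Their remaining factors, weighted by $F$ and $F^*$, sum to $P(\xi)$. Absorbing the constants into $a_\ell$ gives Eq. (5).

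## Appendix B: Two inequalities

First, we show that $\sigma(cx)\le\max(1,|c|)\,\sigma(x)$ for $|x|\le\pi$. Note that $\sigma(x)=2|\sin(x/2)|$ is increasing and concave on $[0,\pi]$. Monotonicity settles the case $|c|\le1$. Concavity settles the case $|c|>1$ with $|cx|\le\pi$. If $|cx|>\pi$, then $|c|\,\sigma(x)\ge2|cx|/\pi>2\ge\sigma(cx)$.

Second, we show that $\bar I(\kappa/g)\le g^{2/3}\bar I(\kappa)$ for $g\ge1$. Let $A=I_1/I_0$ and

$$
\gamma(\kappa)=-\frac{d\ln\bar I}{d\ln\kappa}=\kappa(1-A).
$$

From $A'=1-A/\kappa-A^2$ we obtain $\gamma'=1-\gamma(1+A)$, with $\gamma(0)=0$.

Suppose that $\gamma$ reaches $2/3$. At the first such point $\gamma'\ge0$, so $A\le1/2$ and $\kappa=\gamma/(1-A)\le4/3$. The recurrences $I_0-I_2=2I_1/\kappa$ and $I_1-I_3=4I_2/\kappa$ give

$$
\frac1A=\frac2\kappa+\frac{I_2}{I_1}\le\frac2\kappa+\frac\kappa4 .
$$

For $\kappa\le4/3$, this implies $A\ge9\kappa/22$. Hence $\gamma\le\kappa-9\kappa^2/22\le11/18$, which is a contradiction. Thus $\gamma<2/3$ everywhere, and integrating from $\kappa/g$ to $\kappa$ gives the result.
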